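\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Knot exteriors with essential surfaces of all types]{Knot exteriors with essential surfaces of all topological types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinitely many prime knots whose exteriors each contain every orientable surface that is essential in some knot exterior, apart from the disk and the annulus. For the surfaces that occur in hyperbolic knot exteriors, we prove that one hyperbolic knot never suffices and that two do. One of the two has quasi-Fuchsian meridional surfaces of all possible types. The other has longitudinal surfaces of every positive genus and every number of boundary components.
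\end{abstract}

\section{Introduction}

Essential surfaces are the main tool for cutting a knot exterior into simpler pieces, and it is natural to ask how many different ones a single exterior can hold. Lyon \cite{Lyon} found knots with closed essential surfaces of unbounded genus. Nogueira \cite{N15} found infinitely many prime knots with meridional essential surfaces having two boundary components and any positive genus. He later obtained planar surfaces with unboundedly many boundary components \cite{N16}, then all meridional types in one satellite knot exterior \cite{N20}, and finally all meridional types other than the annulus in one hyperbolic knot exterior \cite{N21}. An odd number of boundary components forces the longitudinal slope. In \cite{N25} he gave satellite knots with longitudinal surfaces of every positive genus and every number of boundary components. Ozawa and Rodr\'{\i}guez-Viorato \cite{OR} study the related problem in which the knot may vary with the surface.

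In this paper we ask for all surfaces in the same exterior. We say that a compact connected orientable surface has \textit{type} $(g,b)$ if it has genus $g$ and $b$ boundary components.

\begin{thm}\label{prime}
There are infinitely many prime knots in $S^3$ whose exteriors each contain
\begin{itemize}
\item[(a)] a meridional essential surface of type $(g,b)$ for all $g\geq 0$ and all even $b\geq 2$ with $(g,b)\neq(0,2)$;
\item[(b)] a longitudinal essential surface of type $(g,b)$ for all $g\geq1$ and $b\geq 1$;
\item[(c)] a closed essential surface of genus $g$ for all $g\geq 1$.
\end{itemize}
\end{thm}

\begin{cor}\label{all}
Except for the disk and the annulus, every type of essential surface that occurs in some knot exterior occurs in each of these exteriors. No knot exterior contains all these types together with an essential disk or annulus.
\end{cor}

The main theorem of \cite{N15} is the case $b=2$ of (a). For hyperbolic knots we strengthen the meridional and the longitudinal statements separately, and we show that they cannot be merged. Recall that an essential surface $S$ has \textit{no accidental parabolics} if every loop in $S$ that is freely homotopic into the boundary of the exterior is freely homotopic, within $S$, to a point or into $\partial S$.

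\begin{thm}\label{mer}
Let $M$ be a closed connected orientable $3$-manifold, for instance $S^3$. Every free homotopy class of loops in $M$ contains infinitely many hyperbolic knots with the following property. For all $g\geq0$ and all even $b\geq 0$ with $2-2g-b<0$, the exterior contains an essential surface of type $(g,b)$, closed or meridional, that has no accidental parabolics and is quasi-Fuchsian.
\end{thm}

\begin{thm}\label{long}
There are infinitely many hyperbolic knots in $S^3$ whose exteriors each contain a longitudinal essential surface of type $(g,b)$ for all $g\geq 1$ and $b\geq1$, and a closed essential surface of every genus $g\geq2$.
\end{thm}

\begin{thm}\label{no}
The exterior of a hyperbolic knot in $S^3$ cannot contain essential surfaces of both types $(1,1)$ and $(0,4)$, whatever their slopes.
\end{thm}

\begin{cor}\label{two}
The least number of hyperbolic knots in $S^3$ whose exteriors together contain every type of essential surface that occurs in hyperbolic knot exteriors is two.
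\end{cor}

Theorem \ref{mer} contains the main theorem of \cite{N21}. As noted there, all the surfaces of that theorem except the four-holed sphere are meridionally compressible, so they have accidental parabolics. Embedded closed quasi-Fuchsian surfaces in knot complements go back to Adams and Reid \cite{AR}. Theorem \ref{long} replaces the satellite knots in the main theorem of \cite{N25} by hyperbolic ones. We do not know whether a hyperbolic knot exterior can miss only the four-holed sphere among the types of Corollary \ref{two}.

The hyperbolic knots are built around a book of $I$-bundles, whose complementary regions are made complicated by a theorem of Myers \cite{Myers}. Joining parallel copies of a surface with a shift is an idea from \cite{Lyon, N15}. Our proof of Theorem \ref{prime}(b) follows \cite{N25} in using a genus one satellite of a composite knot; what is new there is a pattern that also carries all the meridional surfaces. The solid torus in the construction for Theorem \ref{long} was suggested by Valdez-S\'anchez's study of genus one Seifert surfaces \cite{VS}.

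We work in the piecewise linear category, and $E(K)$ is the exterior of $K$. A subspace is \textit{injective} if each of its components is $\pi_1$-injective. We often use the standard fact that, in an irreducible manifold bounded by tori, a connected two-sided injective surface with $\chi<0$ is essential. Our reference for this and other classical results is \cite{Jaco}.

\section{Construction of the knots}

We begin with the tools common to the three constructions. Let $\A$ be a properly embedded two-sided union of disjoint annuli or tori in a compact orientable $3$-manifold $Y$. The \textit{pieces} of $Y$ are the components of $Y$ cut along $\A$. Assume that $\A$ is injective in the pieces on both sides, so that $\A$ and the pieces are injective in $Y$. Let $S$ be a properly embedded surface meeting $\A$ transversely in essential closed curves. The \textit{sheets} of $S$ are the components of $S$ cut along $\A$. A sheet $S_0$ in a piece $Y_0$ is \textit{tight} if
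\begin{itemize}
\item[(i)] $S_0$ is injective in $Y_0$, and
\item[(ii)] every path in $S_0$ with ends on $\A$ that is homotopic in $Y_0$ into $\A$ is homotopic in $S_0$ into $S_0\cap\A$, both homotopies fixing the ends.
\end{itemize}
An injective annulus is tight if it joins different components of $\A\cap\partial Y_0$, or if only one of its boundary curves is on $\A$. If $\A$ consists of tori, then essential sheets are tight, as one sees by doubling the piece and applying the loop theorem.

\begin{lem}\label{tight}
If all sheets of $S$ are tight, then $S$ is injective in $Y$. Moreover, a loop in $S$ that is freely homotopic in $Y$ to a loop disjoint from $\A$ is freely homotopic in $S$ into a sheet.
\end{lem}
\begin{proof}
Let $\gamma$ be a loop in $S$ that meets $\A$ minimally in its free homotopy class in $S$. Let $f$ be a null-homotopy of $\gamma$, or a homotopy to a loop disjoint from $\A$, and make $f$ transverse to $\A$. As $\A$ is injective, we can remove the circles of $f^{-1}(\A)$ that bound disks in the domain. If $\gamma$ meets $\A$, an outermost arc of $f^{-1}(\A)$ and (ii) allow us to reduce $|\gamma\cap\A|$. Hence $\gamma$ lies in a sheet. If $f$ is a null-homotopy, it now lies in one piece, and $\gamma$ is trivial in $S$ by (i).
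\end{proof}

A compact connected orientable $3$-manifold other than a ball is \textit{excellent} if it is irreducible and boundary irreducible, and all its properly embedded incompressible annuli and tori are boundary parallel. We use the following case of \cite[Theorem 1.1]{Myers}.

\begin{thm}[Myers]\label{Myers}
Let $\tau$ be a non-empty union of disjoint properly embedded arcs in a compact connected orientable $3$-manifold, meeting each boundary sphere in at least two points. Then $\tau$ is homotopic, fixing its ends, to a union of disjoint arcs with excellent exterior.
\end{thm}

Let $K$ be a knot in a closed orientable $3$-manifold. A \textit{book decomposition} is a splitting $E(K)=N\cup R$ along a non-empty closed surface $\Sigma=\partial R$, with $N$ connected and containing $\partial E(K)$, such that:
\begin{itemize}
\item[(B1)] The components of $R$ are excellent, and those of $\Sigma$ have genus at least two.
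\item[(B2)] A family $\A$ of annuli, injective on both sides, cuts $N$ into a solid torus $V$, a collar $C$ of $\partial E(K)$, and handlebodies called \textit{pages}. Each annulus has a page on one side and $V$ or $C$ on the other. In each page the cores of the annuli generate maximal cyclic subgroups, no two of which are conjugate.
\item[(B3)] The surface $\Sigma$ is injective in $N$.
\end{itemize}

\begin{lem}\label{book}
Suppose that $E(K)$ has a book decomposition.
\begin{itemize}
\item[(a)] The knot $K$ is hyperbolic, and $N$ is injective in $E(K)$.
\item[(b)] Let $\gamma$ be a non-trivial loop in $N$ that is freely homotopic in $E(K)$ into $\partial E(K)$. Then there is such a homotopy in $N$. If $\gamma$ lies in a page, it is freely homotopic in that page into an annulus of $\A$ adjacent to $C$.
\end{itemize}
\end{lem}
\begin{proof}
We glue irreducible manifolds along injective surfaces. So $N$ and $E(K)$ are irreducible, and $N$, $R$ and $C$ are injective in $E(K)$.

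By the annulus and torus theorems, the components of $R$ have no $\Z^2$ in their groups, and a map of an annulus into $R$ whose boundary loops are non-trivial in $\Sigma$ is homotopic into $\Sigma$, fixing the boundary. The same statement about annuli holds for a page and $\A$. Indeed, suppose that an element $w$ of the free group of a page conjugates a non-zero power of one core to a power of another. By (B2) and the uniqueness of roots, the two cores coincide and $w$ is a power of that core. The statement follows because pages are aspherical.

Let $f$ be a $\pi_1$-injective map of a torus into $E(K)$, or a homotopy from $\gamma$ into $\partial E(K)$. We may assume that $f^{-1}(\Sigma)$ consists of essential circles, and by the previous paragraph we can deform $f$ into $N$. Next we make $f^{-1}(\A)$ a minimal family of essential circles. The annuli between these circles map alternately to pages and to $V\cup C$. By minimality, no annulus bounded by two of the circles maps to a page.

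For a torus this means that $f^{-1}(\A)$ is empty. The groups of $V$ and of the pages are free, so the torus maps to $C$. Thus every $\Z^2$ in $\pi_1(E(K))$ is peripheral. The manifold $E(K)$ is not Seifert fibered, since it has non-empty boundary and contains $\Sigma$. Hence $K$ is hyperbolic by Thurston's theorem \cite{Thurston}.

For a homotopy starting in a page, there must be exactly one circle, and the annulus after it maps to $C$. This proves (b).
\end{proof}

Apart from $N$, $R$, $\Sigma$, $V$, $C$ and $\A$, the notation in each of the next three subsections is used only there and in the matching subsection of Section \ref{surfaces}.

\subsection{The knots for Theorem \ref{mer}}\label{Kmer}

Fix $m\geq 8$. Regard a ball in $M$ as the result of rotating a half-disk about its diameter, the \textit{axis}. Take a small disk $v$ in the interior of the half-disk. Attach to it disjoint thin bands $\delta_1,e_1,\dots,e_m,\delta_2$, in this order along $\partial v$. Each $e_i$ has two consecutive ends on $\partial v$ and encloses a disk, which we call a \textit{hole}. The bands $\delta_1$ and $\delta_2$ run to the axis, and the disk they enclose with $v$ and the axis contains none of the $e_i$.

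Under rotation, $v$ gives a solid torus $V$, each $\delta_j$ gives a thickened disk, and each $e_i$ gives a thickened annulus. The complementary regions in $M$ are a ball $U_0$ between the two disks, the solid tori $U_1,\dots,U_m$ given by the holes, and an outer region $U_\infty$.

For $i\leq4$, use Theorem \ref{Myers} to choose an arc in $U_i$ with excellent exterior and with both ends on the $i$-th annulus. Add a tube to the annulus along this arc, and thicken the resulting twice-holed torus in place of the annulus. The region $U_i$ is replaced by the exterior of the arc, and the inside of the tube becomes part of $U_\infty$.

The knot $K$ will miss $V$ and these four twice-holed tori. It crosses each of the two thickened disks, and each thickened annulus with $i\geq5$, in two $I$-fibers. Join the ends of these fibers by one arc in each $U_i$ with $i\geq 5$, by two arcs across $U_0$, and by arcs in $U_\infty$. Choose the last arcs so that the result is a single closed curve in the prescribed homotopy class. This is possible because $\pi_1(U_\infty)\to\pi_1(M)$ is onto. Finally, apply Theorem \ref{Myers} to the arcs in each of these regions, and call the resulting knot $K$.

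Take a tubular neighborhood of $K$ slightly larger than the one removed in $E(K)$, and let $C$ be its intersection with $E(K)$. The pages are the thickened surfaces with the larger neighborhood removed. Let $N$ be the union of $V$, $C$ and the pages, and let $R$ be the closure of $E(K)-N$. Each page is a product $P\times I$ with $\chi(P)<0$, and it meets $\A$ in $\partial P\times I$. The levels $P\times\{t\}$ are tight, as one sees by projecting to $P$.

\begin{prop}\label{Pmer}
These knots have book decompositions, and infinitely many of them are distinct.
\end{prop}
\begin{proof}
Conditions (B1) and (B2) hold by construction. Push $\Sigma$ slightly into $N$. Its sheets are levels of pages, and injective annuli in $V$ or $C$ joining different components of $\A$. So (B3) follows from Lemma \ref{tight}.

The components of $\Sigma$ are more than $m$ disjoint closed incompressible surfaces. No two are parallel, since the region between any two contains $\partial E(K)$. By Kneser--Haken finiteness, a given exterior arises for only finitely many $m$.
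\end{proof}

\subsection{The knots for Theorem \ref{long}}\label{Klong}

Let $F$ be a once-holed torus, and let $c,d\subset F$ be simple closed curves crossing once. There will be a single page $\Pi=F\times[-1,1]$, with the three annuli
\[
A_0=\partial F\times[-1,1],\qquad A_+=N(c)\times\{1\},\qquad A_-=N(d)\times\{-1\}.
\]
Fix $p\geq2$. Let $V\subset S^3$ be an unknotted solid torus, Seifert fibered so that the regular fibers wind $p$ times longitudinally and once meridionally. Its base is a disk with a cone point of order $p$, and two fibers on $\partial V$ have linking number $p$.

Form an abstract orientable manifold $W$ as follows. Glue $A_+$ and $A_-$ to two disjoint fibered annuli in $\partial V$, and glue $A_0$ to a longitudinal annulus on another solid torus. Let $K$ be the core of this last solid torus and $C$ the exterior of $K$ in it.

We claim that $W$ is $V$ with a $1$-handle attached. The solid torus around $K$ does not affect the topology. Take disjoint arcs $\alpha,\alpha'$ in $F$, where $\alpha$ crosses $c$ once and misses $d$, and $\alpha'$ crosses $d$ once and misses $c$. The frontier in $\Pi$ of a neighborhood of $A_+\cup(\alpha\times[-1,1])$ is a disk. It cuts $\Pi$ into two solid tori, on which $A_+$ and $A_-$, respectively, are longitudinal. Attaching these two solid tori to $V$ only thickens $V$, which proves the claim.

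Extend the embedding of $V$ to an embedding of $W$ in $S^3$, sending the $1$-handle along an arc given by Theorem \ref{Myers}. Then the exterior $R$ of $W$ is excellent, and $K$ is a knot in $S^3$ with Seifert surface $F$. Put $N=\Pi\cup C\cup V$ and $\A=A_0\cup A_+\cup A_-$. We use the following sheets.
\begin{itemize}
\item In $\Pi$: the \textit{levels} $F\times\{t\}$; the \textit{upper pants}
\[
\big((F-\operatorname{int}N')\times\{t\}\big)\cup\big(\partial N'\times[t,1]\big),
\]
where $N'\subset N(c)$ is a smaller annular neighborhood of $c$; and the \textit{lower pants}, defined in the same way with $d$ and $[-1,t]$.
\item In $C$, viewed as the product of an annulus with a longitude: the \textit{radial annuli}, which run from $A_0$ to $\partial E(K)$; and the \textit{round annuli}, which run from $A_0$ once around $K$ and back to $A_0$.
\item In $V$: the fibered annuli from $A_+$ to $A_-$; and the fibered annuli from $A_-$ to itself over arcs which, together with a segment of the image of $A_-$, enclose the cone point.
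\end{itemize}

\begin{lem}\label{sheets}
All these sheets are tight.
\end{lem}
\begin{proof}
All of them are injective. Levels are tight by projection to $F$.

An upper pants projects, by a homotopy equivalence, to the injective subsurface $F'=F-\operatorname{int}N'$. Consider a path in it that is homotopic into $A_0$ or $A_+$. Its projection is homotopic in $F$ to a path in $\partial F$ or in $N'$. The ends cannot lie on different components of $\partial N'$, since the two paths would then form a null-homotopic loop with intersection number $\pm1$ with $c$. So the second path can be taken in $\partial F'$, and injectivity of $F'$ gives (ii). Lower pants are treated in the same way.

Among the annuli, we need only consider those with both ends on one component of $\A$. A spanning arc of such an annulus, closed up in that component, generates $\pi_1(C)/\pi_1(A_0)\cong\Z$ or $\pi_1(V)/\pi_1(A_-)\cong\Z/p$. So it is not homotopic into $\A$.
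\end{proof}

\begin{prop}\label{Plong}
These knots have book decompositions, and different values of $p$ give different knots.
\end{prop}
\begin{proof}
Condition (B1) holds by construction. The cores of $A_+$, $A_-$ and $A_0$ represent a basis of $\pi_1(F)$ and its commutator, which gives (B2). Pushed into $N$, the surface $\Sigma=\partial W$ consists of an upper pants, a lower pants, a round annulus and two annuli from $A_+$ to $A_-$. So (B3) follows from Lemmas \ref{tight} and \ref{sheets}.

Orient $c\times\{1\}$ and $d\times\{-1\}$ as parallel fibers of $\partial V$. Both diagonal entries of the Seifert matrix of $F$, and one off-diagonal entry, equal $p$. The remaining entry is then $p\pm1$. So the leading coefficient of the Alexander polynomial of $K$ has absolute value $p$.
\end{proof}

\subsection{The knots for Theorem \ref{prime}}\label{Kprime}

We first construct a pattern in the solid torus $U=D\times\mathbb{R}/4\Z$, where $D$ is the unit disk. Write $D_t=D\times\{t\}$. The disks $D_0$ and $D_2$ cut $U$ into the balls $B_+=D\times[0,2]$ and $B_-=D\times[-2,0]$. Let $c\subset D_0$ be the circle of radius $1/2$, and let $O$ be the vertical annulus through $c$ between heights $-1$ and $1$.

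Attach a thin band to $O$ along the following route. It leaves the upper edge of $O$ and descends inside $O$ to $D_0$. It then crosses $B_-$ to $D_{-2}=D_2$, and crosses $B_+$ to reach $D_0$ again inside $c$. Finally it runs in $B_-$ to the lower edge of $O$. Twist the band so that its union $F$ with $O$ is orientable. Then $F$ is a once-holed torus.

The intersection $F\cap B_\pm$ has two components. One is an annulus $O_\pm$, made of half of $O$ and an end of the band. The other is a rectangle $\rho_\pm$ running between $D_0$ and $D_2$. We fix $O_\pm$ first, and then use Theorem \ref{Myers} to choose the core of $\rho_\pm$ so that the exterior $Y_\pm$ of $O_\pm\cup\rho_\pm$ in $B_\pm$ is excellent.

Let $K=\partial F$, and let $X$ be the exterior of $K$ in $U$. The knot meets $B_\pm$ in the two long sides of $\rho_\pm$ and in an arc $s_\pm\subset\partial O_\pm$ with both ends on $D_0$. It meets $D_2$ twice and $D_0$ four times. Put $\Delta=D_2\cap X$ and $\Delta'=D_0\cap X$.

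\begin{lem}\label{pattern}
The surfaces $\Delta$, $\Delta'$ and $\partial U$ are incompressible in $X$.
\end{lem}
\begin{proof}
If $\Delta\cup\Delta'$ compresses, it does so in $B_+$ or $B_-$, say in $B_+$. The compressing disk, together with a subdisk of $D_0$ or $D_2$, bounds a ball that meets $K$. An arc of $K$ in this ball has both ends on that subdisk, so it is $s_+$. Let $\lambda$ be a long side of $\rho_+$, and let $Z$ be the exterior of $s_+\cup\lambda$ in $B_+$. The disk separates $s_+$ from $\lambda$, so $\pi_1(Z)=G_1*G_2$ with both factors non-trivial.

On the other hand, cutting $Z$ along the annulus $O_+\cap Z$ gives $Y_+$. The subdisk of $D_0$ bounded by $c$ contains both ends of $s_+$ and one end of $\lambda$. Hence $c$ has infinite order in $H_1(Z)$, and $\pi_1(Z)$ is an HNN extension of $\pi_1(Y_+)$ over an infinite cyclic group. As $Y_+$ is excellent, its group is neither cyclic nor a non-trivial free product. By the Kurosh theorem we may assume, after conjugation, that $\pi_1(Y_+)\subset G_1$. The stable letter conjugates a non-trivial element of $G_1$ into $G_1$, so it also lies in $G_1$. Then $G_2$ is trivial, a contradiction.

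A compressing disk for $\partial U$ is a meridian disk of $U$. By the first part it can be made disjoint from $\Delta\cup\Delta'$. It then separates $D_0$ from $D_2$ in $B_+$ or $B_-$, which is impossible because arcs of $K$ join these disks in both balls.
\end{proof}

In particular $K$ does not lie in a ball in $U$, so $X$ is irreducible. Let $J=J_1\#J_2$, where $J_1\subset S^3$ is a knot from Section \ref{Kmer} and $J_2$ is non-trivial. Embed $U$ in $S^3$ as a tubular neighborhood of $J$, so that $E(K)=X\cup E(J)$.

\begin{prop}\label{Pprime}
These knots are prime and have genus one, and infinitely many of them are distinct.
\end{prop}
\begin{proof}
The torus $\partial U$ is incompressible on both sides, so $K$ is non-trivial. As it bounds $F$, it has genus one, and it is prime because genus is additive. If $J_2$ is a sum of $m$ trefoils, $E(K)$ contains $m$ disjoint non-parallel incompressible tori. Kneser--Haken finiteness gives the last statement.
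\end{proof}

\section{Knots with essential surfaces of all types}\label{surfaces}

Two observations will be used for the longitudinal surfaces. The first is that
\begin{equation}\label{shift}
i\mapsto 1-i\quad\text{and}\quad i\mapsto 3-i\quad\text{generate a transitive group on }\Z/2q.
\end{equation}
Indeed, their composition is a translation by two, and each of them changes parity. The second is the following.

\begin{lem}\label{orientable}
Let $K\subset S^3$ be a knot. A properly embedded surface $S\subset E(K)$ that is disjoint from a Seifert surface $F$ is orientable.
\end{lem}
\begin{proof}
The class of $F$ generates $H_2(E(K),\partial E(K);\Z/2)\cong\Z/2$. So either $S$ or $S\cup F$ is null-homologous, and is therefore the frontier of a union of complementary regions. In both cases $S$ is two-sided.
\end{proof}

\subsection{Quasi-Fuchsian meridional surfaces}

Let $K$ be as in Section \ref{Kmer}. Consider a simple closed curve in the union of $v$ and the bands, or a simple arc in this union that joins the axis to itself through $\delta_1$ and $\delta_2$. We call it \textit{reduced} if it crosses the bands lengthwise and each of its arcs in $v$ joins two different band ends. Let $y$ be the number of its passages through $e_1,\dots,e_4$, and $z$ the number through the other $e_i$. By Lemma \ref{curves} in the Appendix, there are reduced closed curves for all $(y,z)\neq(0,0)$ and reduced arcs for all $(y,z)$.

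Such a curve $\Gamma$ defines a surface $S_\Gamma\subset N$. For each arc of $\Gamma$ in $v$ we take its rotation, an annulus in $V$. For each passage through a band we take the corresponding level of the page, extended across $C$ to $\partial E(K)$ by product annuli.

The rotation of $\Gamma$ is a torus or a sphere. To obtain $S_\Gamma$ from it we add a handle for each of the $y$ passages, and two punctures for each of the $z$ passages and for each $\delta_j$ used. So $S_\Gamma$ is connected and orientable, its boundary consists of meridians, and its type is
\[
(y+1,\,2z)\ \text{ if $\Gamma$ is closed},\qquad (y,\,2z+4)\ \text{ if $\Gamma$ is an arc}.
\]
These include all the types in Theorem \ref{mer}.

\begin{proof}[Proof of Theorem \ref{mer}]
By Proposition \ref{Pmer} and Lemma \ref{book} we have infinitely many hyperbolic knots in the given class. Since $\Gamma$ is reduced, all sheets of $S_\Gamma$ are tight. So $S_\Gamma$ is injective in $N$, hence in $E(K)$, and it is essential because $\chi(S_\Gamma)<0$.

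Let $\gamma$ be a non-trivial loop in $S_\Gamma$ that is freely homotopic into $\partial E(K)$. By Lemma \ref{book}(b) the homotopy can be taken in $N$. By Lemma \ref{tight} we can move $\gamma$ within $S_\Gamma$ into a sheet, and hence into a level $P\times\{t\}$ of a page. By Lemma \ref{book}(b) again, $\gamma$ is homotopic in the page into an annulus adjacent to $C$. Projecting to the level, we see that $\gamma$ is homotopic in $S_\Gamma$ into $\partial S_\Gamma$. Thus there are no accidental parabolics.

By the work of Thurston and Bonahon \cite{Bonahon}, an essential surface without accidental parabolics is either quasi-Fuchsian or a virtual fiber. An embedded virtual fiber in $E(K)$ has boundary and cuts $E(K)$ into $I$-bundles, whose groups are free. But $S_\Gamma$ is disjoint from the closed injective surface $\Sigma$. So $S_\Gamma$ is quasi-Fuchsian.
\end{proof}

\subsection{Longitudinal surfaces in hyperbolic knot exteriors}

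Let $K$ be as in Section \ref{Klong}. Fix $g=n+1\geq1$ and $b\geq0$ with $(g,b)\neq(1,0)$. For $(g,b)=(1,1)$ we take a level extended by a radial annulus. In all other cases we build a surface $S$ as follows.

In $\Pi$ we take $2n+b$ disjoint sheets. From top to bottom they are:
\begin{itemize}
\item if $n\geq1$, one upper pants, $n-1$ levels and $q=n+b$ lower pants;
\item if $n=0$, one upper pants and $q=b-1$ lower pants.
\end{itemize}
In both cases $q\geq 1$. The lower pants are disjoint provided that the higher ones use narrower neighborhoods of $d$. Number their boundary curves on $A_-$ consecutively from $1$ to $2q$. Then each lower pants joins a curve $i$ to the curve $2q+1-i$.

In $C$ we join the $j$-th sheet from the top to the $j$-th sheet from the bottom by nested round annuli, for $j=1,\dots,n$. The $b$ middle sheets are joined to $\partial E(K)$ by radial annuli.

In $V$ we join the curves $1$ and $2$ to the two curves of the upper pants on $A_+$, using two parallel annuli. For $3\leq i\leq 2q$ we join $i$ to $2q+3-i$, using nested annuli around the exceptional fiber.

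\begin{lem}\label{Slong}
The surface $S$ is connected and orientable, and it has type $(g,b)$.
\end{lem}
\begin{proof}
The lower pants join the curves on $A_-$ by $i\mapsto1-i$ modulo $2q$. The annuli in $V$, together with the upper pants, join them by $i\mapsto 3-i$. By \eqref{shift} all the pants lie in one component of $S$. Each level is joined to a lower pants by a round annulus, so $S$ is connected.

A level just above the highest lower pants, extended by a radial annulus, is a Seifert surface disjoint from $S$. So $S$ is orientable by Lemma \ref{orientable}. It has $b$ boundary components and $\chi(S)=-(2n+b)$, hence genus $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
By Proposition \ref{Plong} and Lemma \ref{book} we have infinitely many hyperbolic knots. The surfaces just constructed are injective in $E(K)$ by Lemmas \ref{tight}, \ref{book} and \ref{sheets}. They have $\chi<0$, so they are essential. Their boundary curves are parallel to $\partial F$, so they are longitudes.
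\end{proof}

\subsection{All types in one prime knot exterior}

Let $K$ be as in Section \ref{Kprime}. We will apply Lemma \ref{tight} with $\A=\partial U$.

In $E(J)$, let $Q$ be the decomposing annulus, which splits $E(J)$ into $E(J_1)$ and $E(J_2)$. For $g\geq0$ and $k\geq1$ there is a meridional essential surface $Q_{g,k}\subset E(J)$ of type $(g,2k)$, disjoint from $Q$. For $(g,k)=(0,1)$ it is a parallel copy of $Q$. Otherwise it is the surface in $E(J_1)$ given by Theorem \ref{mer}, which remains essential because $E(J_1)$ is injective in $E(J)$.

In $X$ we have the surfaces $\Delta$ and $\Delta'$, which are essential by Lemma \ref{pattern}. We need two more.

Each of the two arcs of $K-D_2$ leaves $D_2$ and returns to it on the same side. Tubing $\Delta$ along one of them gives a once-holed torus $G\subset X$ bounded by a meridian of $U$. It is disjoint from a copy of $\Delta$ pushed to the other side. Any compression of $G$ would produce a compressing disk for $\partial U$, so $G$ is essential.

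Next, take a parallel copy of $F$ on the side that faces $\partial U$ along $O$. Push a neighborhood of $c$ in this copy radially out through $\partial U$. This is possible because the band crosses $D_0$ only inside $c$. What remains in $X$ is a pair of pants $P$, disjoint from $F$, bounded by a longitude of $K$ and two meridians of $U$. It is homotopic in $E(K)$ to the subsurface $F-N(c)$ of a minimal genus Seifert surface. So $P$ is injective, and hence essential in $X$. Starting from $b$ parallel copies of $F$ we get $b$ disjoint copies of $P$. We can number their curves on $\partial U$ cyclically by $\Z/2b$ so that each copy joins some $i$ to $1-i$.

\begin{proof}[Proof of Theorem \ref{prime}]
By Proposition \ref{Pprime} we have infinitely many prime knots. All the sheets just described are essential, hence tight, and they meet $\partial U$ in meridians of $U$. By Lemma \ref{tight}, any connected orientable surface with $\chi<0$ assembled from them is essential in $E(K)$.

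(a) Capping off $Q_{g,k}$ with $2k$ copies of $\Delta$ gives type $(g,4k)$. Capping it off with $\Delta'$ and $2k-1$ copies of $\Delta$ gives type $(g,4k+2)$. Capping off $Q_{g,1}$ with $\Delta$ and $G$ gives type $(g+1,2)$. These surfaces are meridional, and they cover all the types in (a).

(b) Take $b$ copies of $P$ in $X$, and take $Q_{g-1,1}$ together with $b-1$ copies of $Q$ in $E(J)$. The boundaries of the copies of $Q$ are nested about the two curves of $\partial Q_{g-1,1}$. After an isotopy near $\partial U$, we can match these two curves with the curves $1$ and $2$, and the other curves in cyclic order. The sheets in $E(J)$ then join $i$ to $3-i$. The resulting surface is connected by \eqref{shift}. It is disjoint from $F$, so it is orientable by Lemma \ref{orientable}. It has $b$ longitudinal boundary components and Euler characteristic $-b-2(g-1)$, hence genus $g$.

(c) The torus $\partial U$ is incompressible. It is not boundary parallel, since $X$ contains the injective pair of pants $\Delta$. For $g\geq2$ we use the closed surfaces in $E(J_1)$ given by Theorem \ref{mer}.
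\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Knot exteriors are irreducible, so the only types left to consider are $(0,b)$ with $b$ odd. An essential surface of such a type is non-separating, and therefore longitudinal. It caps off to a non-separating sphere in the $0$-surgery. By Gabai's theorem \cite{Gabai} the knot is then trivial, and the surface is a disk.

For the second statement, a knot with an essential surface of type $(1,1)$ is non-trivial and has genus one. So its exterior has no essential disk. If it has an essential annulus, the knot is composite, a cable knot or a torus knot. The only such knots of genus one are the trefoils, whose exteriors have no closed essential surface.
\end{proof}

\section{An obstruction for hyperbolic knots}

\begin{proof}[Proof of Theorem \ref{no}]
Suppose that $K$ is hyperbolic and that $F,P\subset E(K)$ are essential, of types $(1,1)$ and $(0,4)$ respectively. Then $F$ is a Seifert surface and $K$ has genus one.

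We first show that $P$ is meridional. If a non-trivial knot has an essential planar surface of non-meridional slope $r$, then $r$-surgery has a lens space as a connected summand. This is Proposition 2 of Gordon and Luecke \cite{GL}, applied to that surface and to the level sphere given by thin position \cite[\S4]{Gabai}. The surgered manifold is then reducible or a lens space. But a hyperbolic knot of genus one has no reducible surgery, by Boyer and Zhang \cite{BZ}, and no lens space surgery, by Goda and Teragaito \cite{GT}.

Hence $P$ extends to a sphere that splits $(S^3,K)$ into two $2$-string tangles. Isotope $F$ so that $\partial F$ meets each component of $\partial P$ once, and so that $F\cap P$ consists of essential arcs and circles in $F$. There are exactly two arcs.

If the arcs are not parallel in $F$, their complement in $F$ is a disk. This disk contains no circle of $F\cap P$, and it lies on both sides of each arc. That is impossible because $P$ is separating. So the arcs cobound a rectangle in $F$ whose interior misses $P$. Its other two sides are two different arcs among the four into which $\partial P$ cuts $\partial F$. Therefore the two strings of one of the tangles are parallel.

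Let $Y$ be the exterior, in the ball of that tangle, of the two strings together with the rectangle. Then $Y$ is a knot exterior, and the exterior of the tangle is $Y$ with a $1$-handle attached. If $Y$ is a solid torus, the tangle is trivial and $P$ compresses. Otherwise $\partial Y$ is injective in the exterior of the tangle, and hence in $E(K)$. Push this torus into $Y$, so that it misses $P$. It is not boundary parallel in $E(K)$, because $P$ cannot be injective in a collar of $\partial E(K)$. This contradicts the hyperbolicity of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
An essential surface in a hyperbolic knot exterior has $\chi<0$. By the proof of Corollary \ref{all}, it has positive genus or an even number of boundary components. So a knot from Theorem \ref{mer} and a knot from Theorem \ref{long} together contain all possible types. These include $(0,4)$ and $(1,1)$, so one knot is not enough by Theorem \ref{no}.
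\end{proof}

\section{Appendix}

Here we construct the curves used in the proof of Theorem \ref{mer}.

\begin{lem}\label{curves}
For all $y,z\geq0$ there is a reduced arc with $y$ passages through $e_1,\dots,e_4$ and $z$ passages through the other bands $e_i$. If $(y,z)\neq(0,0)$, there is also such a reduced closed curve.
\end{lem}
\begin{proof}
The surface $\Omega=v\cup e_1\cup\dots\cup e_8$ is a disk with eight holes. Take a base point on the arc of $\partial v$ between $\delta_2$ and $\delta_1$. Then $\pi_1(\Omega)$ is free on $x_1,\dots,x_8$, where $x_i$ passes once through $e_i$, in the direction of the order on $\partial v$. Any product of distinct generators in increasing order is represented by a simple loop.

The half twist $\sigma$ that exchanges the first two holes acts by $x_1\mapsto x_1x_2x_1^{-1}$ and $x_2\mapsto x_1$, and it fixes the other generators. Its square acts on $\langle x_1,x_2\rangle$ as conjugation by $x_1x_2$. So for $k\geq1$ the element $\sigma^k(x_2)$ is a reduced word of length $2k-1$ in $x_1$ and $x_2$. Define
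\[
a_0=1,\qquad a_1=x_3,\qquad a_{2k}=\sigma^k(x_2)\,x_3,\qquad a_{2k+1}=\sigma^k(x_2)\,x_3x_4\qquad(k\geq1).
\]
Define $a'_j$ in the same way from $x_5,\dots,x_8$ and the half twist $\sigma'$ of the fifth and sixth holes.

The word $a_ya'_z$ is cyclically reduced. It has $y$ letters from the first four generators and $z$ letters from the last four. It is the image of an increasing product of generators under a product of powers of $\sigma$ and $\sigma'$, so it is represented by a simple loop. After removing bigons with the co-cores of the bands by an isotopy, this loop crosses the bands as the word prescribes. If the word is non-empty, we get the required closed curve. Opening the loop at the base point and running its ends along $\delta_1$ and $\delta_2$ gives the required arc.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} C. Adams and A. Reid, \textit{Quasi-Fuchsian surfaces in hyperbolic knot complements}, J. Austral. Math. Soc. Ser. A 55 (1993), 116--131.

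\bibitem{Bonahon} F. Bonahon, \textit{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem{BZ} S. Boyer and X. Zhang, \textit{Reducing Dehn filling and toroidal Dehn filling}, Topology Appl. 68 (1996), 285--303.

\bibitem{Gabai} D. Gabai, \textit{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{GT} H. Goda and M. Teragaito, \textit{Dehn surgeries on knots which yield lens spaces and genera of knots}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 501--515.

\bibitem{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{Jaco} W. Jaco, \textit{Lectures on three-manifold topology}, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

\bibitem{Lyon} H. Lyon, \textit{Incompressible surfaces in knot spaces}, Trans. Amer. Math. Soc. 157 (1971), 53--62.

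\bibitem{Myers} R. Myers, \textit{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{N15} J. M. Nogueira, \textit{Prime knot complements with meridional essential surfaces of arbitrarily high genus}, arXiv:1706.03719.

\bibitem{N16} J. M. Nogueira, \textit{The number of strings on essential tangle decompositions of a knot can be unbounded}, arXiv:1705.06520.

\bibitem{N20} J. M. Nogueira, \textit{Knot exteriors with all possible meridional essential surfaces}, arXiv:2006.01704.

\bibitem{N21} J. M. Nogueira, \textit{Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors}, arXiv:2109.09644.

\bibitem{N25} J. M. Nogueira, \textit{Knot exteriors with all compact surfaces of positive genus essentially embedded}, arXiv:2508.17504.

\bibitem{OR} M. Ozawa and J. Rodr\'{\i}guez-Viorato, \textit{The realization problem of essential surfaces in knot exteriors}, arXiv:2602.17139.

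\bibitem{Thurston} W. Thurston, \textit{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem{VS} L. G. Valdez-S\'anchez, \textit{Seifert surfaces for genus one hyperbolic knots in the 3-sphere}, Algebr. Geom. Topol. 19 (2019), 2151--2231.

\end{thebibliography}

\end{document}
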